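\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tZ}{\tilde Z}
\newcommand{\Zr}{Z^{\mathrm r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rationality of the loop expansion for links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rozansky associated a series of trivalent graphs with any link of non-zero Alexander polynomial, by integrating its Kontsevich integral over coadjoint orbits, and conjectured that the terms of this series are rational functions. We prove this rationality for links in $S^3$, and more generally for links with null-homologous components in rational homology spheres. The denominator on each edge is the Alexander polynomial times powers of the $1-t_i$. We show that these powers cancel after evaluation in any simple Lie algebra, which extends Rozansky's theorem for $\slt$.
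\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

This paper deals with Rozansky's rationality conjecture for links whose Alexander polynomial is not zero.

The logarithm of the Kontsevich integral of a knot can be sorted by the number of loops. Rozansky conjectured in \cite{Ro3} that the diagrams with a given number of loops add up to finitely many trivalent graphs whose edges carry rational functions, with the Alexander polynomial as denominator. Kricker proved this in \cite{Kr}, and Garoufalidis and Kricker extended it to boundary links \cite{GK}. Moussard made the construction functorial and deduced splitting formulas for null-homologous knots in rational homology spheres \cite{Mo}. These works share one mechanism. One takes a surgery link in the complement of a trivial link, records its passages through the spanning disks by beads, and performs a formal Gaussian integration with an equivariant linking matrix.

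A boundary link with several components has zero Alexander polynomial. Links with non-zero Alexander polynomial call for a different loop expansion. Their colored Jones function can be written as an integral over coadjoint orbits of $\slt$, and Rozansky showed that the stationary phase contribution of the commuting configurations has rational coefficients \cite{Ro1,Ro2}. The multivariable Gukov--Manolescu series of \cite{PS} are resummations of this expansion. In \cite{Ro4}, Rozansky lifted the stationary phase integral to diagrams. The result, his universal $U(1)$--RCC invariant, determines the corresponding invariant for every simple Lie algebra, and he conjectured that it is rational too. The problem of extending Kricker's construction to this setting is raised in \cite[Section 1.7]{GK} and \cite[Section 3.2]{Ga}. As far as we know it has remained open, even after evaluation in a Lie algebra of rank at least two.

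In this paper, we adapt the beaded surgery calculus to these links and prove that Rozansky's invariant is rational.

\paragraph{Notations and conventions.}
Throughout, $M$ is an oriented rational homology 3--sphere and $L=L_1\cup\dots\cup L_n\subset M$ is an oriented link with $n\geq2$ components. The components are null-homologous and $0$--framed. The Alexander polynomial $\Delta\in\Q[t_1^{\pm1},\dots,t_n^{\pm1}]$ of $L$ is defined, and symmetric, up to units. We assume that $\Delta\neq0$. We set $t_i=e^{a_i}$ and
$$\Lambda=\Q[t_i^{\pm1},(1-t_i)^{-1};\ 1\leq i\leq n].$$

\subsection{Statement of the main results}

\paragraph{Split diagrams.}
A \emph{split diagram} is a Jacobi diagram whose edges are declared to be either \emph{Cartan} or \emph{root}, with at most one Cartan edge at each trivalent vertex. With an oriented root edge $e$ we associate commuting indeterminates $a_1(e),\dots,a_n(e)$. They change sign with the orientation, and their sum over the root edges leaving a trivalent vertex is zero. The \emph{coefficient ring} of the diagram is the ring of power series in these indeterminates, with $f(a(e))$ inverted for every root edge $e$ and every non-zero $f\in\Q[[a_1,\dots,a_n]]$. A factor depending on a single edge is a \emph{bead} on that edge.

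We consider split diagrams with coefficients, modulo AS and IHX. In IHX, the central edge is the sum of a Cartan edge and a root edge, and the coefficient involves only the other edges. This models a decomposition $\g=\h\oplus\m$ of a Lie algebra, where $\h$ is abelian and contains the $a_i$, and where $a_i(e)$ is the operator $\ad a_i$ on $\m$.

\paragraph{Rozansky's invariant.}
Let $\tZ(M,L)(y_1,\dots,y_n)$ be the wheeled Kontsevich--LMO invariant of $L$. Rozansky's invariant is the stationary phase integral
\begin{equation}\label{eqdef}
\Zr(M,L)=\int_{O(a_2)\times\dots\times O(a_n)}\tZ(M,L)(a_1,y_2,\dots,y_n)\,dy_2\cdots dy_n,
\end{equation}
taken at the point $y_i=a_i$ of the adjoint orbits $O(a_i)$. The details are recalled in Sections \ref{secdiag} and \ref{secZ}. Let $z_k$ be the part of $\log\Zr(M,L)$ with $k+1$ loops. The tree and one-loop parts are determined by the linking numbers and by $\Delta$, so we assume $k\geq1$. By construction, the coefficients of $z_k$ are quotients of power series in the $a_i(e)$.

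\begin{theorem}\label{thmain}
For each $k\geq1$, there is an integer $N$ such that $z_k$ is a finite linear combination of connected split diagrams with $2k$ vertices in which each root edge carries a bead
$$\frac{P(t_1,\dots,t_n)}{\Delta(t_1,\dots,t_n)\,\prod_{i=1}^n(1-t_i)^N},$$
where $P$ is a Laurent polynomial depending on the edge.
\end{theorem}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$. A split diagram is evaluated in $\g$ by summing over the labellings of its root edges by roots $\alpha$, with $a_i(e)$ replaced by $\alpha(a_i)$. This turns $z_k$ into a function $z_k^\g$ of $a_1,\dots,a_n\in\h$. Set $t_i^\alpha=e^{\alpha(a_i)}$.

\begin{theorem}\label{thLie}
For every simple Lie algebra $\g$ and every $k\geq1$,
$$z_k^\g=\frac{P_k}{\prod_{\alpha>0}\Delta(t_1^\alpha,\dots,t_n^\alpha)^{2k}},$$
where $P_k$ is a Laurent polynomial in the $t_i^\alpha$.
\end{theorem}

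For $\slt$, this is the form of the expansion found in \cite{Ro1,Ro2}.

Theorem \ref{thmain} proves the rationality predicted by Rozansky, but it falls short of the sharpest form of the prediction, in which $\Delta$ is the only denominator. We remove the factors $1-t_i$ in every simple Lie algebra, but not at the level of diagrams. Also, when $H_1(M;\Z)\neq0$, we do not treat components with non-trivial homology class.

\paragraph{Examples.}
If $L\subset S^3$ has all its linking numbers zero, then $\prod_i(1-t_i)$ divides $\Delta$ by the Torres formula, so the denominators in Theorem \ref{thmain} can be taken to be powers of $\Delta$. This applies to the Whitehead link and the Borromean rings. If $\Delta=1$, all the $z_k^\g$ are Laurent polynomials.

\subsection{Strategy}

Beads give polynomial formulas only when the surgery curves are null-homologous in the link complement. Such surgeries preserve linking numbers, so in general they do not produce $L$ from a trivial link.

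We first add meridians to $L$, and give them colors taken among the $a_i$. This does not change $z_k$ except by constants. If the meridians are well chosen, the enlarged link is obtained from a split union of unknots and Hopf links by surgery on curves whose linking numbers, weighted by the colors, vanish. The beaded invariant of \cite{Kr,Mo} applies to these curves.

It remains to understand each Hopf link as seen from the curves in its complement. We do not compute its contribution. We show instead that it satisfies three equations, which come from three isotopies and determine it by a recursion with rational coefficients. This is in the spirit of the equations for trace functions in \cite{EV}. Finally, we integrate over the surgery variables and the orbits simultaneously.

A stationary phase integral is not linear in its integrand. Identities which hold modulo the usual link relations must therefore be strengthened to changes of variables. Group-like relations of this kind were used in \cite{GK}. Here we need such a version of the Hopf link formula of \cite{BLT}.

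\paragraph{Plan of the paper.}
Section \ref{secdiag} sets up the integration calculus. Section \ref{secZ} contains what we need about the Kontsevich integral, including the effect of a meridian. The surgery presentation is built in Section \ref{secsurgery} and the Hopf link is studied in Section \ref{secHopf}. The two theorems are proved in Section \ref{secproof}.

\section{Diagrams and formal integration}\label{secdiag}

\subsection{Diagram spaces}

As in \cite{BGRT}, we read a series of Jacobi diagrams with labelled legs as an invariant function of variables in a metrized Lie algebra $(\g,\ip{\cdot}{\cdot})$, with formal group $G$. Unlabelled legs are called \emph{free}, and a series with one free leg is \emph{$\g$--valued}. A connected diagram with $\ell$ loops has weight $\hbar^{\ell-1}$, or $\hbar^\ell$ if it is $\g$--valued. A series is \emph{group-like} if it is the exponential of a series of connected diagrams. The wheels element is
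$$\Omega(y)={\det}^{1/2}\,\frac{\sinh(\ad y/2)}{\ad y/2}.$$

An ordinary diagram defines a sum of split diagrams: write each edge as Cartan plus root. A leg labelled by $a_i$ is Cartan, and it becomes the bead $a_i(e)$ when it is attached to a root edge $e$. Such legs survive only in struts. We will often use two properties.
\begin{itemize}
\item[(V)] A split diagram with exactly one root leg vanishes. Indeed, the vertex relations force $a_i(e)=0$ on this leg, while $a_i(e)$ is invertible. A tree with only Cartan legs also vanishes, unless it is a strut.
\item[(H)] Every split diagram is $\h$--invariant: attaching a Cartan edge to all its legs in turn gives zero, by IHX.
\end{itemize}

A series of split diagrams is \emph{$\Lambda$--rational} if, for each number of loops, legs and components, it is a finite combination of diagrams with beads in $\Lambda$. For group-like series, we write $A\doteq B$ if $\log A-\log B$ consists of legless diagrams which have at most one loop or do not involve the $a_i$. Such terms play no role in Theorem \ref{thmain}.

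\subsection{Formal Gaussian integration}

Consider a group-like series of split diagrams in variables valued in $\h$ or $\m$; a variable in $\g$ counts as one of each. Assume its logarithm has finitely many diagrams for each number of loops and legs, and that its tree part has no linear term. By (V), the quadratic tree part is given by two matrices. The Cartan one has entries in $\Q$. The root one has entries in the fraction field of $\Q[[a]]$, and we call it the \emph{root Hessian}.

The series is \emph{non-degenerate} if both matrices are invertible. Its integral is then obtained by gluing in pairs the legs of the remaining terms, using the opposites of the inverse matrices. The result is group-like, and its logarithm is the sum of the connected gluings. We omit the determinant factor, which is of one-loop order. When the tree part has a linear term, this term is Cartan by (V), and we center the integral at the critical point, whose coordinates are combinations of the $a_i$.

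We use the standard rules of this calculus, see \cite{BGRT,Ro4}.
\begin{itemize}
\item \emph{Fubini.} If the integral over part of the variables is non-degenerate, it can be performed first. The total integral is non-degenerate if and only if the remaining one is.
\item \emph{Change of variables.} One may substitute series of connected diagrams whose tree part fixes the critical point and has invertible linear part, provided one includes the Jacobian.
\item \emph{Substitution.} An integral of ordinary diagrams with a rational non-degenerate matrix may be computed before or after giving the other variables values on orbits. The two expansions differ by the summation of convergent series in the $a_i$.
\end{itemize}
In each order, these rules are identities between contractions of finitely many tensors. They hold for vector spaces of all dimensions, hence for diagrams. For an actual Lie algebra, they also hold with the determinants restored.

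\subsection{Orbits}

A \emph{color} is one of the elements $\pm a_i$. For a color $b$, set
$$\int_{O(b)}f(y)\,dy=\int_{\m}f(\Ad_{e^r}b)\,j(r)\,dr,\qquad j(r)={\det}_\m\Big(\pr_\m\frac{1-e^{-\ad r}}{\ad r}\Big).$$
The measure $j(r)\,dr$ is the $G$--invariant measure on the orbit. By transposition, $j(-r)=j(r)$. The next lemma is the Duistermaat--Heckman formula \cite{DH}; the usual local argument applies to diagrams.

\begin{lemma}\label{lemDH}
For colors $a$ and $b$, the integral $\int_{O(b)}e^{\ip ay/\hbar}dy$ has root Hessian $\pm ab$ and is $\doteq1$.
\end{lemma}
\begin{proof}
The closed form $\omega=d\ip{b}{e^{-r}de^r}$ has a non-degenerate value $\omega_0$ at $r=0$, and $\omega=\omega_0(J\cdot,J\cdot)$, where $J$ is the operator whose determinant is $j$. Write $\omega-\omega_0=d\lambda$ by the radial homotopy, so that $\lambda$ vanishes to second order. Moser's method gives a change of variables $\phi$, tangent to the identity and made of trees, such that $\phi^*\omega=\omega_0$. The operator $(J\circ\phi)\,d\phi$ preserves $\omega_0$, so the trace of its logarithm is zero and the measure becomes $dr$.

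Up to sign, $\ip a{\Ad_{e^r}b}$ is the Hamiltonian of the linear vector field $[a,r]$. By (H), $\phi$ preserves this field. In the new variable the Hamiltonian is therefore a constant plus a quadratic form, and the integral is Gaussian.
\end{proof}

\subsection{Gauge equivalence}

For a variable $y$ and a $\g$--valued series $f$, set $X^yf=\sum_iX^y_if^i$, where $X_i^y$ is the derivative along $[e_i,y]$ and $(e_i)$ is an orthonormal basis. In diagrams, the free leg is glued in turn next to each $y$--leg. The $X^yf$ are the link relations of \cite{BGRT}. For ordinary diagrams, IHX gives
\begin{equation}\label{eqinv}
\sum_{\text{all variables }y}X^yf=0.
\end{equation}

Two group-like series are \emph{gauge equivalent in $y$}, written $Z_0\sim_yZ_1$, if they are joined by a path such that
$$\frac{d}{ds}Z_s=X^y(\eta_sZ_s).$$
Here $\eta_s$ is a $\g$--valued series of connected diagrams, and everything is polynomial in $s$ in each degree. In other words, $Z_s$ is transported as a density by the flow of $[\eta_s,y]$. These flows form a pro-unipotent group, so convergent infinite compositions are allowed. Gauge equivalence in several variables is defined similarly.

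\begin{lemma}\label{lemgauge}
\begin{enumerate}
\item Gauge equivalence in $y$ is preserved by the operators $\partial_\Omega^{\pm1}$, by multiplication with a group-like series in the other variables, and by integration of other variables.
\item Series which are gauge equivalent in all their variables are gauge equivalent in all but any given one.
\item Gauge equivalence in $y$ changes neither the value nor the non-degeneracy of an integral in which $y$ runs over $\g$ or over an orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
The operations in (1) commute with $X^y$. They preserve group-like series, so they send $\eta Z$ to $\eta'Z'$, where $Z'$ is the image of $Z$ and $\eta'$ is connected. Point (2) follows from \eqref{eqinv}. For (3), the fields $X_i^y$ are tangent to the orbits and preserve both measures. The flow is thus a change of variables, and it fixes the critical point by (V).
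\end{proof}

\section{The Kontsevich integral}\label{secZ}

\subsection{Marked tangles}

A \emph{marked tangle} is a framed oriented $q$--tangle in the cube whose arcs have both ends on the bottom face and whose circles carry base points. We compute the Kontsevich integral with a rational even associator, with $\nu^{1/2}$ on each cup and cap, where $\nu$ is the value of the unknot. We cut the circles at their base points and apply the inverse of the PBW map $\chi$. This gives a group-like series $Z(T)$ with one variable for each component. It is multiplicative under juxtaposition. By \cite{LM}, doubling, deleting or reversing a component substitutes $z'+z''$, $0$ or $-z$ for its variable $z$.

The map $\chi$ sends $e^{\ip zw/\hbar}$ to the element $g=e^w$ of $G$ placed on the component, which we also call a bead. Any series $\Phi(z)$ is a superposition of beads, that is, a distribution on $G$:
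\begin{equation}\label{eqpair}
\Phi[f]=\Phi(\hbar\partial_w)f(e^w)\big|_{w=0}=\int\Phi(z)\,e^{-\ip zw/\hbar}f(e^w)\,dz\,dw.
\end{equation}
The push-forward of $\Phi$ by a map $\phi$ is the series $\Phi[e^{\ip z{\log\phi}/\hbar}]$. It is group-like if $\Phi$ is and if $\phi$ is given by trees. By Fubini, the formula $(\phi_*\Phi)[f]=\Phi[f\circ\phi]$ remains valid for group-like $f$ inside larger integrals. Concatenation of two arcs is the push-forward by the product of $G$.

\begin{lemma}\label{lemiso}
Up to gauge equivalence in the variables of the circles, $Z(T)$ is an isotopy invariant, independent of the base points.
\end{lemma}
\begin{proof}
Two decompositions into elementary $q$--tangles differ by local moves, and a move performed away from the base points preserves $Z$. So it suffices to displace a base point. Cutting the circle at both positions gives a group-like distribution in two elements $g_1,g_2$. We must compare its push-forwards by $g_1g_2$ and by $g_2g_1$. Its push-forwards by $g_1^{-s}(g_1g_2)g_1^s$ form a path of the required kind.
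\end{proof}

Let $(M,L)$ be obtained by surgery on a link $S$ in the complement of a link $L_0\subset S^3$. Insert an extra $\nu$ on each component of $S$ in $Z(L_0\cup S)$ and integrate the variables of $S$. Up to a constant series of closed diagrams, the result is the \AA rhus integral $Z(M,L)$. Its gauge class does not depend on the presentation: pull the base points of $L$ to the boundary of the cube, and use Lemma \ref{lemiso} and the invariance of the \AA rhus integral of tangles \cite{BGRT}.

The components of $L$, and of the auxiliary links below, are \emph{colored}; the color of $L_i$ is $a_i$. We write $\tZ$ for the result of applying $\partial_\Omega^{-1}$ in the variables of the colored components, and call these variables \emph{wheeled}. Note that
\begin{equation}\label{eqwheel}
\partial_{\Omega}^{-1}e^{\ip yw/\hbar}=\Omega(w)^{-1}e^{\ip yw/\hbar}\qquad\text{(operator acting on $y$).}
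\end{equation}

\subsection{Tangles in handlebodies}

Let $K\cup\gamma$ be a marked tangle, where $K$ is a link and $\gamma$ consists of $m$ arcs. Let $V$ be a regular neighborhood of $\gamma$ and of the bottom face, and let $T$ be a marked tangle in the handlebody $V$. Cut $T$ along the cocore disks of the handles and take the Kontsevich integral of the resulting $q$--tangle. Then reconnect the strands, with a bead $g_p^{\pm1}$ on each strand crossing the $p$--th disk, and apply $\chi^{-1}$. We get a group-like series $B_T(z;g_1,\dots,g_m)$, which equals $1$ at $z=0$.

This is the construction of the functor $Z^\bullet$ in \cite{Mo}, with one variable for each disk, as in \cite{GK,HM}. In the handles, $T$ is a cable of $\gamma$, so the cabling formula of \cite{LM} gives
\begin{equation}\label{eqcable}
\tZ(K\cup T)=\tZ(K\cup\gamma)[B_T].
\end{equation}

Let $\omega_T(g)$ be the family of words read along the components of $T$. As a distribution in $z$, $B_T$ is the Dirac mass at $\omega_T(g)$ up to terms of order $\hbar$. Each coefficient in $\hbar$ is a distribution of finite order at this point, and depends polynomially on the $\Ad g_p^{\pm1}$ when $G$ is trivialized by translations.

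\subsection{Meridians}

Let $H$ be the positive $0$--framed Hopf link, with a wheeled variable $y$ and a non-wheeled variable $z$. Bar-Natan, Le and Thurston proved in \cite{BLT} that, modulo link relations,
\begin{equation}\label{eqBLT}
\tZ(H)\equiv\kappa\,\Omega(y)\,e^{\ip yz/\hbar},
\end{equation}
where $\kappa$ is a series of closed diagrams. Setting $z=0$ shows that $\kappa$ is group-like. We need a stronger statement.

\begin{lemma}\label{lemHopf}
The two sides of \eqref{eqBLT} are gauge equivalent in $y$.
\end{lemma}
\begin{proof}
Set $\sigma=\ip yz/\hbar$ and $F=\tZ(H)/\kappa\Omega(y)$. By \eqref{eqinv}, $F\equiv e^\sigma$ modulo link relations in $y$. Suppose $F=e^\sigma(1+\delta+\cdots)$, where $\delta$ is connected with $d\geq1$ trivalent vertices and the other terms have more. It suffices to find a connected $\eta$ with $d-1$ trivalent vertices such that $\delta e^\sigma=X^y(\eta e^\sigma)$. Indeed, the flow of $-\eta$ then removes $\delta$, and we iterate.

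We know that $\delta e^\sigma=X^yY$ for some series $Y$ with $d-1$ trivalent vertices. Since $X^y$ commutes with multiplication by the struts $\ip yy$ and $\ip zz$, we can discard them from $Y$. Then $Y$ is a power series in $\sigma$ with coefficients in a finite-dimensional space. On such series, $X^y$ acts as $D_0+D_1\frac{d}{d\sigma}$, where $D_0$ and $D_1$ are constant matrices. So $Y$ solves a linear differential system with constant coefficients and right-hand side $\delta e^\sigma$. The Smith normal form over $\Q[\frac d{d\sigma}]$ shows that this system also has a solution $Y'e^\sigma$ with $Y'$ polynomial in $\sigma$.

Let $A$ be the span of the diagrams in $y,z$ without struts $\ip yy$ or $\ip zz$. Associate with $f\in A$ the differential operator $\hat f=f(\hbar\partial_z,z)$, with derivatives on the right, so that $\hat fe^\sigma=fe^\sigma$. Composition defines a product $\star$ on $A$. It is the disjoint union plus terms where some legs are glued. The connected diagrams span a Lie algebra $\mathfrak p$ for the commutator, and filtering by the number of components gives $A\cong U(\mathfrak p)$.

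The product $\star$ extends to $\g$--valued diagrams. Define $\mu$ by $X^y_ie^\sigma=\mu_ie^\sigma$. Since the operators $\hat f$ commute with $X^y$, we have
$$X^y(Y'e^\sigma)=(Y'\star\mu)\,e^\sigma,$$
where the two free legs are contracted. The operator $\hat\mu$ generates the adjoint action, so it commutes with $A$. Hence $[f,\eta\star\mu]=[f,\eta]\star\mu$, and the $\eta\star\mu$ with $\eta$ connected form an ideal $\mathfrak k$ of $\mathfrak p$.

By induction on the number of components, $Y'$ is a sum of products $f\star\eta$ with $f\in A$ and $\eta$ connected. Thus $\delta=Y'\star\mu$ lies in $U(\mathfrak p)\mathfrak k\cap\mathfrak p$. This intersection is $\mathfrak k$ by the PBW theorem, which gives the required $\eta$.
\end{proof}

The next proof is the ``$1+1=2$'' argument of \cite{BLT}, carried out up to gauge equivalence.

\begin{lemma}\label{lemmer}
Let $T$ be a marked tangle with a colored circle of wheeled variable $y$. Let $c$ be a positive $0$--framed meridian of this circle, with non-wheeled variable $z$. Then, up to gauge equivalence in the variables of the circles,
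$$\tZ(T\cup c)\sim\tZ(T)\,e^{\ip yz/\hbar}.$$
The same holds for links in $M$.
\end{lemma}
\begin{proof}
Adding $c$ inserts at the base point the invariant $C(z)$ of a strand encircled by a meridian. Let $E(y,w,z)$ be the wheeled series of the product $e^wC(z)$. We claim that
\begin{equation}\label{eqKV}
E(y,w,z)\sim_{y,z}\Omega(w)^{-1}e^{\ip y{w+z}/\hbar}.
\end{equation}
In view of \eqref{eqwheel}, the lemma follows by pairing with $Z(T)$ in the variable $w$ and applying Lemma \ref{lemgauge}(1).

Consider an unknot with two meridians $c'$ and $c$. Let the variables $y$ of the unknot and $w$ of $c'$ be wheeled. This link is a Hopf link with one component doubled. By Lemma \ref{lemHopf} and \eqref{eqwheel}, its invariant is gauge equivalent to $\kappa\,e^{\ip y{w+z}/\hbar}$.

It is also the Hopf link formed by $c'$ and the unknot, with $C(z)$ inserted on the unknot. Apply Lemma \ref{lemHopf} with $c'$ as the wheeled component. It replaces $c'$ by the factor $\kappa\,\Omega(w)$ and a bead $e^w$ on the unknot. So the invariant is also gauge equivalent to $\kappa\,\Omega(w)E(y,w,z)$. This proves \eqref{eqKV} with an equivalence in $y,z,w$, and Lemma \ref{lemgauge}(2) removes $w$.
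\end{proof}

\subsection{Rozansky's invariant}

Formula \eqref{eqdef} defines $\Zr$ for any colored link for which the integral is non-degenerate; colors may be repeated. By Lemma \ref{lemgauge}(2) and (3), it depends only on the gauge class of $\tZ$.

It does not depend on the component whose variable is frozen. Indeed, write $y_2=\Ad_{e^r}a_2$ and rotate all the variables by $e^{-r}$. This freezes $y_2$, gives $y_1=\Ad_{e^{-r}}a_1$, and preserves the measures.

We use the following result on the leading term. For $\g=\slt$ with positive root $\alpha$, we write $a_i$ for $\alpha(a_i)$. Note that $a_i\,\Omega(a_i)=t_i^{1/2}-t_i^{-1/2}$ in this case.

\begin{theorem}[Rozansky \cite{Ro2,Ro4}]\label{thRoz}
Since $\Delta\neq0$, the integral \eqref{eqdef} is non-degenerate. Let $Q$ be its root Hessian, and let $\epsilon$ be the exponential of the legless one-loop part of its integrand, evaluated in $\slt$. Then
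$$\frac{a_1\cdots a_n\,\epsilon}{\det Q}=\frac1\Delta,$$
up to a non-zero constant and a monomial in the $t_i^{\pm1/2}$.
\end{theorem}

The left-hand side is the leading coefficient of the $\slt$ integral, when the determinant is restored and each orbit, including the first, is given its Liouville factor $a_i$.

\begin{lemma}\label{lemadd}
Let $L'$ be obtained from $L$ by adding colored $0$--framed meridians. Then the integral defining $\Zr(M,L')$ is non-degenerate, and $\Zr(M,L')\doteq\Zr(M,L)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemmer} and \eqref{eqwheel}, a meridian of $L_i$ with wheeled variable $y'$ multiplies $\tZ$ by $\Omega(y_i)^{-1}e^{\pm\ip{y_i}{y'}/\hbar}$, up to gauge equivalence. Integrate over $y'$ first. The result is an invariant function of $y_i$, so on the orbit it equals its value at $a_i$. This value is $\doteq1$ by Lemma \ref{lemDH}.
\end{proof}

\section{Surgery presentations}\label{secsurgery}

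A curve $c$ in the complement of a colored link is \emph{null} if $\sum_K\lk(c,K)\,a_K=0$, where $K$ runs over the components and $a_K$ is the color of $K$. This means that $c$ is killed by the homomorphism which sends each meridian to its color. After surgery on null curves, this homomorphism extends to the new complement and kills the dual curves.

\begin{proposition}\label{propsurgery}
One can add colored $0$--framed meridians to $L$ so that the resulting pair $(M,L')$ is obtained by surgery on a null link $S$ from $(S^3,L_0)$, where $L_0$ is a split union of $0$--framed colored unknots and Hopf links. The components of $L$ correspond to the unknots.
\end{proposition}
\begin{proof}
By the remark above, it suffices to go from $(M,L')$ to $(S^3,L_0)$ by null surgeries. Take a link in $M$ on which surgery gives $S^3$. Passing its components through $L$, we can make their linking numbers with all the $L_i$ zero. After this surgery, $L$ is a $0$--framed link in $S^3$. Choose a diagram of it, and a set of crossings whose changes make it trivial.

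A self-crossing is changed by $\pm1$--surgery on a null circle, which preserves the framings.

Consider a crossing between distinct components. In local coordinates $(p,q)$, let $L_i$ be the line $p=0$, passing over $L_j$, which is the line $q=0$. Add the two circles
$$A=\partial([1,3]\times[-1,2]),\qquad B=\partial([-1,2]\times[1,3]).$$
At the four crossings with $p,q\in\{0,1\}$, put the vertical strand on top. Let $L_j$ pass over $A$ at $(3,0)$, let $B$ pass over $L_i$ at $(0,3)$, and let $A$ pass over $B$ at $(2,2)$. A second Reidemeister move separates $A$ from $B$, and shows that $A$ is a meridian of $L_j$ and $B$ is a meridian of $L_i$. They lie in a small ball, so they are also meridians in $M$, and the previous surgery curves remain null.

Give $A$ the color $a_i$ and orient its side $p=1$ opposite to $L_i$. Give $B$ the color $a_j$ and orient its side $q=1$ opposite to $L_j$. Now change the four crossings with $p,q\in\{0,1\}$. This is done by surgery on a $0$--framed Hopf link whose components encircle the two vertical strands and the two horizontal strands, that is, on a basic clasper \cite{Ha}. Both surgery curves are null. No link component passes through both of them, so the framings are preserved.

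After the change, $L_j$ lies above $A$ at both their crossings, and $B$ lies above $L_i$ at both their crossings. Two Reidemeister moves free $A\cup B$, which is now a Hopf link. The crossing of $L_i$ with $L_j$ has been changed. Doing this at all the chosen crossings gives $L_0$.
\end{proof}

Reversing a component and changing the sign of its color, we assume that the Hopf links in $L_0$ are positive.

Let $K$ be one of the split pieces of $L_0$, placed in a cube. If $K$ is a Hopf link, add its standard unknotting tunnel $\tau$. The exterior in $S^3$ is then a solid torus if $K$ is an unknot, and a thickened punctured torus if $K$ is a Hopf link. In the latter case, its fundamental group is freely generated by meridians $g_1,g_2$ of the two components, and the meridian of $\tau$ is their commutator.

Join $K$ to the top face by an arc. The exterior in the cube of the resulting graph is a handlebody $V_K$. It is a neighborhood of the bottom face and of one or two arcs $\gamma_K$ representing these meridians. When the pieces are juxtaposed, $S$ avoids all the graphs by general position. We can therefore assume that $S$ lies in the handlebody defined by the union of the $\gamma_K$.

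\section{The contribution of a Hopf link}\label{secHopf}

Let $H$ be one of the Hopf links, with colors $a$ and $b$. Set $t=e^a$, $t'=e^b$ and $\gamma=\gamma_H$. By Lemmas \ref{lemHopf} and \ref{lemDH}, the integral $\Zr(H)$ is non-degenerate and $\Zr(H)\doteq1$. For a marked tangle $H\cup T$, where $T$ has non-wheeled variables $z$, set
$$\Phi_T(z)=\Zr(H)^{-1}\int_{O(b)}\tZ(H\cup T)(a,y;z)\,dy.$$
This series is group-like and $\Phi_T(0)=1$. By (V), the linear term of its tree part is given by the linking numbers of $T$ with $H$. So $\Phi_T$ is a series in $\hbar$ of distributions of finite order, supported at one point, whose first term is the Dirac mass. In this section, all distributions are series of this kind, with an arbitrary first term. For $T=\gamma$, the point is $(t,t')$.

\subsection{Diagonalization}

An element $g$ near $t$ can be written uniquely as
$$g=e^{\rho}\,t\,e^{\xi}\,e^{-\rho},\qquad\rho=\rho(g)\in\m,\quad\xi=\xi_a(g)\in\h.$$
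Indeed, the linear part of $\log(t^{-1}g)$ is $(t^{-1}-1)\rho+\xi$. Solving order by order shows that $\rho$ and $\xi_a$ are $\Lambda$--rational series of trees in $\log(t^{-1}g)$. The function $\xi_a$ is invariant under conjugation. Define $\xi_b$ near $t'$ in the same way.

For a family $(g_1,\dots,g_m)$ with $g_1$ near $t$, let $R_s$ be the simultaneous conjugation by $e^{-s\rho(g_1)}$, and set $R=R_1$. Let $X$ be the sum of the operators $X^z$ over all the components. It corresponds to simultaneous conjugation. Finally, set
$$\psi_H=R_*\Phi_\gamma.$$
This is a group-like distribution on the slice $\Sigma=\{(te^{v_1},t'e^{v_2})\mid v_1\in\h,\ v_2\in\g\}$.

\begin{lemma}\label{lemR}
For any $\g$--valued distribution $\Xi$, we have $R_*(X\Xi)=0$.
\end{lemma}
\begin{proof}
Conjugating a family by an element near $1$ conjugates its image under $R$ by an element of $\exp\h$. So $R$ sends $X_i$ to a combination $\sum_\mu\theta_i^\mu X_\mu$ of the fields given by $\h$. Hence $R_*(X\Xi)=X\Xi'$ with $\Xi'=R_*(\theta\,\Xi)$ valued in $\h$. This vanishes by (H).
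\end{proof}

\begin{lemma}\label{lemslice}
\begin{enumerate}
\item We have $\Phi_\gamma-\psi_H=X\Xi$ for some $\g$--valued distribution $\Xi$.
\item Consider a non-degenerate integral which depends on $r\in\m$ only through the factor $j(r)\,(\Ad_{e^r})_*\Phi_\gamma(z)$, and whose critical point has $z=0$. Then $\Phi_\gamma$ can be replaced by $\psi_H$ in it.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\Phi_s=(R_s)_*\Phi_\gamma$. Differentiating gives $\frac d{ds}\Phi_s=X(\eta_s\Phi_s)$, where $\eta_s\Phi_s=\pm(R_s)_*(\rho\,\Phi_\gamma)$. The series $\eta_s$ is connected and valued in $\m$. Integration in $s$ proves (1).

By (H), the rotations of $\Phi_s$ and of $\eta_s\Phi_s$ by $e^r$ are $G$--equivariant functions of $y=\Ad_{e^r}a$. So \eqref{eqinv} holds for them and turns $X$ into $-X^y$. The family $(\Ad_{e^r})_*\Phi_s$ is thus transported by a flow along the orbit. By (V), $\eta_s$ vanishes at $z=0$. The flow has the form $r\mapsto r+O(z)$, and it is a change of variables. This proves (2).
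\end{proof}

\subsection{Three equations}

Regard $\psi_H$ as a distribution in $v=(v_1,v_2)$, that is, as a series in the dual variables $\zeta$.

\begin{proposition}\label{proppsi}
The series $\log\psi_H(\zeta)$ is $\Lambda$--rational. It has no constant term, and its tree part has no linear term.
\end{proposition}
\begin{proof}
We define three tangles $T_i=\gamma\cup c_i$ in $V_H$. The components $c_1$ and $c_2$ are closed meridians of the two components of $H$. The component $c_3$ is an arc, obtained from a small trivial arc by making it clasp the tunnel $\tau$. In the complement of $H$, $c_3$ is trivial and split from $\gamma$. In $V_H$, its word is a conjugate of the commutator of $g_1$ and $g_2$. Let $g_3$ denote the element of $G$ carried by $c_i$, and set
$$\Theta_1=\xi_a(g_3),\qquad\Theta_2=\xi_b(g_3),\qquad\Theta_3=\pr_\m\Ad_{e^{-\rho(g_1)}}\log g_3.$$
Let $f$ be a formal function on $\Sigma$, possibly with free legs. We claim that
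\begin{equation}\label{eqward}
\Phi_{T_i}\big[\Theta_i\cdot(f\circ R)\big]=0\qquad(i=1,2,3).
\end{equation}

First, the left-hand side is unchanged under gauge equivalence of $\tZ(H\cup T_i)$. An equivalence in the second variable of $H$ does not affect $\Phi_{T_i}$. By \eqref{eqinv}, an equivalence in the first variable changes $\Phi_{T_i}$ by a term $X\Xi$. Such a term is killed by Lemma \ref{lemR}, since the test function factors through $R$. For $i=1,2$, an equivalence in the variable of $c_i$ has no effect either, because $\Theta_i$ is invariant under conjugation of $g_3$.

For $i=1,2$, we may thus use Lemma \ref{lemmer} to replace $c_i$ by the bead $g_3=e^{y_i}$. This bead is conjugate to $t$ or $t'$, so $\Theta_i$ vanishes on it. For $i=3$, Lemma \ref{lemiso} replaces $c_3$ by a split arc. This arc carries $\nu^{1/2}$, and $\nu^{1/2}[\log g_3]=0$ because ordinary diagrams with a single leg vanish. This proves \eqref{eqward}.

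Now compute the same quantity in $V_H$. By \eqref{eqcable} and Fubini, $\Phi_{T_i}=\Phi_\gamma[B_{T_i}]$. The series $B_{T_i}$ is invariant, so $(X\Xi)[B_{T_i}]=X(\Xi[B_{T_i}])$. By Lemmas \ref{lemslice}(1) and \ref{lemR}, we can replace $\Phi_\gamma$ by $\psi_H$. Then \eqref{eqward} reads
\begin{equation}\label{eqrec}
\psi_H\big[\theta_if+\hbar E_if\big]=0.
\end{equation}
Here $\theta_i$ is the restriction to $\Sigma$ of $\Theta_i\circ\omega_{T_i}$, and $E_i$ is a series in $\hbar$ of differential operators of finite order. The $\theta_i$ and the coefficients of the $E_i$ are $\Lambda$--rational, since they are built from $B_{T_i}$, $\rho$, $\xi_a$ and $\xi_b$.

The linear parts of $\theta_1$, $\theta_2$ and $\theta_3$ are
$$v_1,\qquad\pr_\h v_2,\qquad u\,(1-t)\pr_\m v_2,$$
where $u$ is a signed monomial in $t,t'$. So the $\theta_i$ form a coordinate system on $\Sigma$ whose inverse is $\Lambda$--rational. Any $f$ can then be written as $f(0)+\sum_i\theta_if^i$, where the free leg of $\theta_i$ is contracted with $f^i$. The $f^i$ are obtained from $f$ by a linear $\Lambda$--rational operation. Since $\psi_H[1]=1$, \eqref{eqrec} gives
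$$\psi_H[f]=f(0)-\hbar\sum_i\psi_H\big[E_if^i\big].$$
By induction on the power of $\hbar$, each coefficient of the distribution $\psi_H$ is a finite combination of diagrams with beads in $\Lambda$. The same holds for its logarithm. As $\psi_H$ is group-like, the disconnected diagrams in this logarithm add up to zero and can be discarded. The last assertions hold because $\psi_H$ has total mass $1$ and is supported at $v=0$.
\end{proof}

\section{Rationality}\label{secproof}

\subsection{Diagrams}

\begin{proof}[Proof of Theorem \ref{thmain}]
Take $L'$, $L_0$ and $S$ as in Proposition \ref{propsurgery}. By Lemma \ref{lemadd}, we may compute $\Zr(M,L')$. Let $F(x;g)$ be the series $B_S$ with an extra $\nu$ on each component of $S$. By \eqref{eqcable}, up to a constant factor and gauge equivalence,
$$\tZ(M,L')=\int dx\ \Big(\prod_K\tZ(K\cup\gamma_K)\Big)\big[F(x;\cdot)\big],$$
where $K$ runs over the split pieces of $L_0$.

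\smallskip\noindent\emph{A single integral.}
Let $K$ be an unknot of color $a$. Closing $\gamma_K$ inserts $\nu^{1/2}$ and gives a Hopf link. By Lemma \ref{lemHopf}, we can replace $\tZ(K\cup\gamma_K)$ by $\kappa\,\Omega(y)$ times the distribution $e^y\nu^{-1/2}$. At $y=\Ad_{e^r}a$, this is $\kappa\,\Omega(a)\,(\Ad_{e^r})_*\psi_K$, where $\psi_K=e^a\nu^{-1/2}$. In the coordinate $g=e^ae^v$, $\psi_K$ is the series $\chi^{-1}(\nu^{-1/2})$, which has no beads.

Next, integrate over the orbits, and view the result as a single integral over the orbits, over $x$, and over the variables $z,w$ of \eqref{eqpair}. It is non-degenerate by Fubini. Since $S$ is null, its critical point has $x=0$. Since $F(0;g)=1$, it also has $z=0$.

Let $K$ be a Hopf link. Write its first variable as $\Ad_{e^r}a$, rotate its second variable by $e^r$, and integrate the latter. This gives $\Zr(K)\,(\Ad_{e^r})_*\Phi_{\gamma_K}$. By Lemma \ref{lemslice}(2), we can replace $\Phi_{\gamma_K}$ by $\psi_K$. We obtain
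\begin{equation}\label{eqfinal}
\Zr(M,L)\doteq\int dx\,dr\,d\zeta\,dv\ \prod_K\big(j(r_K)\,\psi_K(\zeta_K)\big)\,e^{-\ip\zeta v/\hbar}\,F(x;g).
\end{equation}
Here $r_K=0$ for the unknot corresponding to $L_1$. An arc of $\gamma_K$ which is a meridian of a component of color $a$ carries
$$g=e^{r_K}\,e^a\,e^{v}\,e^{-r_K}.$$

\smallskip\noindent\emph{The integrand is $\Lambda$--rational.}
This is clear for $j$, and Proposition \ref{proppsi} covers the $\psi_K$. In $F$, push all the beads $e^{\pm a}$ along the skeleton to the base points. Passing a leg multiplies the corresponding edge by a monomial in the $t_i$; this is the winding relation $\mathrm{Hol}_{\mathrm w}$ of \cite{Mo}. Since $S$ is null, these beads cancel at each base point. Then expand the $e^{\pm r_K}$ and $e^{\pm v}$ and apply $\chi^{-1}$. This gives $\log F$ as a series of diagrams in $x,r,v$ with monomial beads, with finitely many terms for each number of loops and legs.

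In particular, the root Hessian $W$ of \eqref{eqfinal} has entries in $\Lambda$. It plays the role of the winding matrix of \cite{Mo}.

\smallskip\noindent\emph{The determinant.}
Repeat the above steps in $\slt$, with determinants and Liouville factors restored, and compare leading coefficients. Up to constants, the factors that were omitted are the following.
\begin{itemize}
\item A meridian of color $b$ around a component of color $a$ gives $b\,\Omega(a)^{-1}/ab$.
\item An unknot of color $a$ gives $a\,\Omega(a)$.
\item A Hopf link of colors $a,b$ gives $ab/ab$.
\end{itemize}
All are units of $\Lambda[t_1^{1/2},\dots,t_n^{1/2}]$. The logarithm of the integrand of \eqref{eqfinal} has no legless term, so this integral contributes $1/\det W$. By Theorem \ref{thRoz}, $\det W$ is $\Delta$ times a unit of $\Lambda$. Hence the entries of $W^{-1}$ lie in $\Delta^{-1}\Lambda$.

\smallskip\noindent\emph{Conclusion.}
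Up to diagrams without beads, $z_k$ is the finite sum of the connected gluings in \eqref{eqfinal} that have $k+1$ loops. All the struts of the integrand belong to its quadratic tree part, so each glued piece contains a trivalent vertex. Each edge of a resulting diagram therefore contains at most one entry of $W^{-1}$, and the bead of each root edge lies in $\Delta^{-1}\Lambda$.
\end{proof}

\subsection{Lie algebras}

\begin{proof}[Proof of Theorem \ref{thLie}]
Set $P_k=z_k^\g\prod_{\alpha>0}\Delta(t^\alpha)^{2k}$. Three roots equal to $\pm\alpha$ cannot add up to zero. So a diagram with $2k$ vertices has at most $2k$ edges labelled by $\pm\alpha$. By Theorem \ref{thmain}, $P_k$ is a Laurent polynomial divided by powers of the $1-t_i^\alpha$. These are irreducible functions on the $n$--th power of the adjoint torus, and they vanish at the identity. It is therefore enough to show that $P_k$ is a formal power series in $a_1,\dots,a_n$.

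Freeze the variable $y_p$. Write $\g=\mathfrak n_-\oplus\h\oplus\mathfrak n_+$, and parametrize the other orbits by
$$y_i=\Ad_{e^{r_i}}(a_i+u_i),\qquad r_i\in\mathfrak n_-,\quad u_i\in\mathfrak n_+.$$
The invariant measure is a constant multiple of $dr_i\,du_i$. Indeed, it is the product of the Haar measures of $N_-$ and $N_+$, and the map $N_+\to a_i+\mathfrak n_+$ has constant Jacobian. In these coordinates, all the coefficients of the logarithm of the integrand are power series in $a$.

The Hessian pairs the variables of weight $-\alpha$ with those of weight $\alpha$. This block is obtained from the matrix $Q$ of Theorem \ref{thRoz}, evaluated at $\alpha(a)$, by dividing its $i$--th column by $\pm\alpha(a_i)$ for each $i\neq p$. Its determinant is thus $\alpha(a_p)\Delta(t^\alpha)$ times an invertible power series.

Consider a connected Feynman graph contributing to $z_k^\g$. If its vertex $s$ has $d_s$ legs and comes from a term with $\ell_s$ loops, then
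$$k=\sum_s\Big(\ell_s-1+\frac{d_s}2\Big),$$
and $d_s\geq3$ when $\ell_s=0$. The number of legs of weight $\pm\alpha$ at $s$ is at most $4(\ell_s-1+d_s/2)$. This is immediate unless $\ell_s=0$ and $d_s=3$, and in that case at most two legs have weight $\pm\alpha$. Hence the graph has at most $2k$ propagators of weight $\pm\alpha$.

It follows that $P_k\prod_{\alpha>0}\alpha(a_p)^{2k}$ is a power series. Now $z_k^\g$ does not depend on $p$, and $n\geq2$. Taking $p=1$ and $p=2$, unique factorization in the power series ring shows that $P_k$ is a power series.
\end{proof}

\begin{remark}
This last proof uses a choice of positive roots, and unique factorization. Neither is available for split diagrams modulo IHX. We do not know whether one can take $N=0$ in Theorem \ref{thmain}.
\end{remark}

\end{document}
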